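\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\newtheorem{cla}[teo]{Claim}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{question}{Question}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\FF}{\mathcal F}
\newcommand{\rk}{{\rm rk}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\proj}{{\rm proj}}
\newcommand{\re}{\!\restriction\!}

\begin{document}
\title[Maharam algebras of a given rank]{The isomorphism problem for Maharam algebras of a given rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perovi\'c and Veli\v{c}kovi\'c constructed exhaustive submeasures of arbitrarily large countable exhaustivity rank and deduced that there are uncountably many separable atomless Maharam algebras. We prove that isomorphism of separable atomless Maharam algebras is a complete analytic equivalence relation. This remains true when the rank is fixed at any of its possible values other than $\omega$, the rank of the Lebesgue algebra. It also remains true when every nonzero principal ideal is required to have rank above a given countable ordinal. The examples come from a version of Talagrand's construction in which coordinates may be infinite and covers may be chosen adaptively.
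\end{abstract}

\maketitle

\section{Introduction}

A {\em submeasure} on a Boolean algebra $\mathcal A$ is a monotone function $\nu:\mathcal A\to[0,\infty)$ with $\nu(0)=0$ and $\nu(a\vee b)\le\nu(a)+\nu(b)$. It is {\em exhaustive} if it tends to $0$ along every disjoint sequence. It is {\em uniformly exhaustive} if, for each $\epsilon>0$, the disjoint families on which $\nu\ge\epsilon$ have bounded size. It is {\em continuous} if it tends to $0$ along every sequence decreasing to $0$. A {\em Maharam algebra} is a complete Boolean algebra with a strictly positive continuous submeasure; every other continuous submeasure on the algebra is absolutely continuous with respect to that one. If $\nu$ is exhaustive, the completion of $\mathcal A$ in the pseudometric $\nu(a\triangle b)$ is a Maharam algebra $\M(\nu)$. Countable $\mathcal A$ give exactly the separable Maharam algebras. These facts can be found in \cite[Chapter 39]{Fr}.

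While studying von Neumann's problem on the characterization of measure algebras, Maharam \cite{Ma} asked whether every such algebra carries a strictly positive $\sigma$-additive measure. By a theorem of Kalton and Roberts \cite{KR}, $\M(\nu)$ does so exactly when $\nu$ is uniformly exhaustive. Talagrand \cite{Ta}, building on Roberts \cite{Ro} and Farah \cite{Fa}, found a counterexample. There is only one separable atomless measure algebra, so one may hope for a classification of the new algebras as well.

Fremlin proposed an ordinal invariant for this purpose. If $\nu$ is exhaustive, the finite disjoint sequences of elements of submeasure at least $\epsilon$ form a well-founded tree. Let $\rk_\epsilon(\nu)$ be its rank, and let the {\em exhaustivity rank} be $\rk(\nu)=\sup_{\epsilon>0}\rk_\epsilon(\nu)$. This ordinal is unchanged by passing to the completion and depends only on the algebra $\M(\nu)$. The Lebesgue algebra has rank $\omega$.

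\begin{teo}\label{known}
\begin{enumerate}
\item[(1)] {\rm (Fremlin \cite[\S539]{Fr}, see also \cite[\S1]{PV})} A Maharam algebra which is not a measure algebra has rank at least $\omega^\omega$.
\item[(2)] {\rm (Perovi\'c and Veli\v{c}kovi\'c \cite{PV})} The ranks of exhaustive submeasures on the countable atomless Boolean algebra are unbounded in $\omega_1$. Hence there are uncountably many separable atomless Maharam algebras up to isomorphism.
\end{enumerate}
\end{teo}

\begin{question}
How complicated is the classification of separable Maharam algebras, and does it become simpler once the rank is known?
\end{question}

We measure complexity by Borel reducibility. For $\rho<\omega_1$, let $\mathscr E_\rho$ be the set of exhaustive submeasures $\nu$ on the countable atomless Boolean algebra such that $\M(\nu)$ is nontrivial, atomless and of rank $\rho$. This is a Borel set. An isomorphism of completions is coded by the Cauchy sequences that it and its inverse assign to the countable algebra, so $\M(\nu)\cong\M(\nu')$ is an analytic equivalence relation on $\mathscr E_\rho$. Such a relation is {\em complete analytic} if every analytic equivalence relation is Borel reducible to it. We prove the following.
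\begin{enumerate}
\item[(A)] For every $\alpha<\omega_1$, every analytic equivalence relation is Borel reducible to isomorphism of separable atomless Maharam algebras all of whose nonzero principal ideals have rank at least $\alpha$. Inequivalent points are sent to algebras that do not embed completely in each other, even locally (Theorem \ref{main}).
\item[(B)] If $\rho\neq\omega$ and $\mathscr E_\rho\neq\emptyset$, then isomorphism on $\mathscr E_\rho$ is complete analytic (Theorem \ref{everyrank}).
\end{enumerate}
Statement (A) contains Theorem \ref{known}(2), which is not used in its proof. Statement (B) is optimal both in the complexity and in the range of ranks. In particular, isomorphism is not Borel even at the least rank $\omega^\omega$ of a nonmeasurable algebra. There it is already as complicated as isomorphism of separable Banach spaces, which Ferenczi, Louveau and Rosendal \cite{FLR} showed to be complete analytic. A related problem, for finitely additive measures on incomplete algebras, was studied in \cite{BD}.

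Thin sets and their arrangement in a backward hierarchy come from \cite{Ro,Fa,Ta}, and the use of admissible norms comes from \cite{PV}. From \cite{FLR} we take the plan of coding the chains of a tree and obtaining isomorphisms by a Cantor--Bernstein argument. That plan requires infinite coordinates, and it requires that changing the data by a bounded factor should not change the algebra. For these reasons we give a new version of Talagrand's construction, with complete proofs.

In \S2 we collect what we need about norms and trees. The construction occupies \S3, and \S4 treats exhaustivity and ranks. In \S5 we attach an algebra to each tree, and in \S6 we show that the algebra determines the projection of the tree. The main theorems are deduced in \S7.

\section{Admissible norms and trees}

\begin{defi}
An {\em admissible norm} is a monotone subadditive function $\|\cdot\|:[\N]^{<\omega}\to\N$ such that:
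\begin{enumerate}
\item[(1)] $\|\emptyset\|=0$, and singletons have norm $1$;
\item[(2)] the norm is unbounded on the finite subsets of each infinite set;
\item[(3)] $\|\{b_0,\dots,b_k\}\|\le\|\{a_0,\dots,a_k\}\|$ for increasing sequences with $a_i\le b_i$ for all $i$.
\end{enumerate}
Its {\em height} is the rank of the tree of increasing sequences whose range has norm at most $1$.
\end{defi}

Cardinality is an admissible norm. There are also admissible norms of arbitrarily large countable height. Indeed, the Schreier family $\mathscr S_\alpha$ of \cite[\S2]{PV} is compact, hereditary, closed under moving elements to the right, contains all singletons, and has rank $\alpha$. Let $\|F\|$ be the least number of its members that cover $F$.

A node of a tree on $2\times\N$ is a pair $v=(\tau,\sigma)$ of finite sequences of equal length; we call $\tau\in2^{<\omega}$ the {\em tag} of $v$. For such a tree $S$, let $\proj(S)$ be the set of $\beta\in2^\N$ for which $S$ has an infinite branch with tags $\beta\re n$. Write $S\le T$ if there is $\gamma\in\N^\N$ such that $(\tau,\sigma+\gamma\re|\sigma|)\in T$ for all $(\tau,\sigma)\in S$.

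\begin{teo}[Louveau and Rosendal \cite{LR}, see {\cite[\S5]{FLR}}]\label{normal}
Let $\sim$ be an analytic equivalence relation on $2^\N$. There is a continuous map $x\mapsto S^x$ into the trees on $2\times\N$ such that $\proj(S^x)$ is the class of $x$, and $x\sim y$ implies $S^x\le S^y$.
\end{teo}

\begin{lemma}\label{CB}
If $S\le T\le S$, there is a tag-preserving bijection $\pi:S\to T$ such that the image and the preimage of any chain are unions of two chains.
\end{lemma}

\begin{proof}
The two translations $f:S\to T$ and $g:T\to S$ are injective, preserve tags, and preserve and reflect the tree order. The Cantor--Bernstein bijection equals $f$ on one part of $S$ and $g^{-1}$ on the rest.
\end{proof}

\section{Talagrand's construction with adaptive covers}

Fix an admissible norm. Put
\[
d_0=6,\qquad Q_j=4^{d_j},\qquad R_j=Q_j^{d_j+1},\qquad d_{j+1}=R_j.
\]
Then $d_j\ge j+6$, $2R_j<Q_{j+1}$, and $R_{j-1}2^{j-d_j}\to0$.

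We work on a product $\Omega=\prod_n\Omega_n$ of compact metrizable zero-dimensional spaces, and think of $n$ as time. Let $\B$ be the clopen algebra, and let $\B_n$ consist of the clopen sets depending only on coordinates below $n$. A {\em state} of length $m$ is a point $s\in\prod_{n<m}\Omega_n$, and $[s]$ is the set of its extensions in $\Omega$. We write $s\in A$ if $[s]\subseteq A$. For a finite partial function $u$, let $N_u=\{x\in\Omega:u\subseteq x\}$.

\begin{defi}
A {\em system} on $\Omega$ consists of the following data.
\begin{enumerate}
\item[(1)] Borel probabilities $P_n$ on $\Omega_n$, with product $P$, and submeasures $\phi_n$ on the clopen subsets of $\Omega_n$, such that $\phi_n(\Omega_n)\ge1$ and $\phi_n\le C_nP_n$ for some constants $C_n$.
\item[(2)] Disjoint sets $I_0,I_1,\dots$ of free times. A time $n$ is {\em free} if $\Omega_n$ is finite and $\phi_n(G)=1$ for all nonempty $G$.
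\item[(3)] Sets $e_j\in\B_j$, called {\em switches}, with $e_j=\emptyset$ for even $j$.
\end{enumerate}
\end{defi}

As in \cite{Ta}, a set will be thin if, in each of many successive intervals of time, one can leave it by entering a large hole. We make two changes. A member of a cover is paid for only along the points at which it has been activated. Also, holes of any size are allowed, at a price inversely proportional to their size.

\begin{defi}
A {\em generator} has a start $a$, an end $b>a$, an {\em activation set} $A\in\B_a$, a {\em body} $X\in\B_b$ contained in $A$, and a weight $w$. It is {\em active} at the points of $A$, and {\em located in} $[m,n)$ if $m\le a$ and $b\le n$. There are two types.

A {\em step generator} has $b=a+1$, $X=\{x\in A:x_a\in G\}$ and $w=\phi_a(G)$, for a clopen $G\subseteq\Omega_a$.

A {\em thin generator} has a {\em band} $j<a$, a {\em depth} $i\in\{0,\dots,d_j\}$ and a parameter $\theta\in(0,1]$. It has disjoint nonempty intervals $[a_l,b_l)$, called {\em blocks}, the first starting at $a$ and the last ending at $b$, and it has {\em holes} $H_l\in\B_{b_l}$. We put
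\[
X=A\setminus\bigcup_lH_l,\qquad w=2^{j-i}/\theta.
\]
We require that $A\cap e_j=\emptyset$, that the set of all blocks has size at least $Q_j^{i+1}$, and that
\begin{equation}\label{hole}
\nu^{j+1}_{t,b_l}(H_l)\ge\theta\quad\text{for every state $t\in A$ of length $a_l$.}
\end{equation}
Here size is measured in one of two ways.
\begin{itemize}
\item For an {\em ordinary} thin generator, the size of a set of blocks is the norm of the set of their left endpoints.
\item For a {\em special} one, it is the number of blocks. In this case we also require that $A\subseteq e_{j+1}$ and that each $H_l$ is a set $N_u$ with $\dom(u)\subseteq I_j\cap[a_l,b_l)$ and $\|\dom(u)\|\le R_{j+1}$.
\end{itemize}

The {\em load} of a finite indexed family of generators at $x$ is the total weight of its members active at $x$. For a state $s$ of length $m\le n$ and $E\in\B_n$, consider the finite families located in $[m,n)$ whose thin members have band at least $j$ and whose bodies cover $E\cap[s]$. Let $\nu^j_{s,n}(E)$ be the infimum, over these families, of the maximum load on $[s]$.
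\end{defi}

A thin generator has at least two blocks, so this is a legitimate recursion on $n-m$. The functions $\nu^j_{s,n}$ are monotone and subadditive. They increase with $j$ and decrease with $n$. Put
\[
\nu_s(E)=\lim_n\nu^0_{s,n}(E),\qquad \nu=\nu_\emptyset .
\]
These are submeasures on $\B$.

Two operations will be used repeatedly. First, the activation set of a generator may be shrunk within $\B_a$. Second, if a thin generator has band $j$ and depth $i\ge1$, then any set of its blocks of size at least $Q_j^i$ gives a thin generator of depth $i-1$. This {\em reduction} has the same activation set, a body containing the original one, and twice the weight.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(1)] For $s$ of length $m$ and $E\in\B_n$, the number $\nu^j_{s,n}(E)$ is determined by the pairs $(\Omega_l,\phi_l)$ for $m\le l<n$, the sets $I_i\cap[m,n)$, and the sections of $E,e_0,\dots,e_n$ at $s$. In particular, it is locally constant in $s$.
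\item[(2)] If $A\in\B_m$ and $\nu_t(E)<\gamma$ for all $t\in A$ of length $m$, then $E\cap A$ has a cover whose load is less than $\gamma$ on $A$ and is zero off $A$.
\item[(3)] There is $p(m,\epsilon)>0$, depending only on $\epsilon$ and $C_0,\dots,C_{m-1}$, such that $\nu(E)\le\epsilon$ whenever $E\in\B_m$ and $P(E)\le p(m,\epsilon)$.
\item[(4)] Suppose two systems have the same sets $I_j$. Let $f_n:\Omega_n\to\Omega_n'$ be homeomorphisms with $\frac12\phi_n(G)\le\phi'_n(f_nG)\le2\phi_n(G)$, whose product $f$ maps each $e_j$ onto $e'_j$. Then $\frac12\nu(E)\le\nu'(fE)\le2\nu(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use induction on $n-m$. Let $s'$ be a state, of the same or another system, with the same data as $s$. Let $O$ be the clopen set of states at which $e_0,\dots,e_n$ have the same sections as at $s'$. In a generator located in $[m,n)$, replace $A$ by $O\times A_s$, and replace each hole $H$ by the set all of whose sections are $H_s$. The conditions on switches persist, and (\ref{hole}) persists by the induction hypothesis. So a cover at $s$ yields a cover at $s'$ with the same loads.

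(2) A family witnessing $\nu_t(E)<\gamma$ does the same for all states in a clopen neighborhood of $t$. Partition $A$ into finitely many clopen pieces, each served by one family, and intersect the activation sets with the corresponding pieces.

(3) Put $p(0,\epsilon)=1/2$ and $p(m+1,\epsilon)=p(m,\epsilon/2)\,\epsilon/(2C_m)$. Suppose $E\in\B_{m+1}$ and $P(E)\le p(m+1,\epsilon)$. By Markov's inequality and induction, the set $W=\{s:P_m(E_s)>\epsilon/(2C_m)\}\in\B_m$ has $\nu(W)\le\epsilon/2$. The set $E\setminus W$ is covered by step generators of weight at most $\epsilon/2$ with disjoint activation sets.

(4) Prove both inequalities for all $\nu^j_{s,n}$, by induction on $n-m$. The image of a step generator has at most twice its weight. By the induction hypothesis, the image of a thin generator satisfies (\ref{hole}) with $\theta/2$, so it too has twice the weight. The same applies to $f^{-1}$.
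\end{proof}

We next show that the construction does not collapse. Since activation depends on the past, the blocks in which we escape cannot be selected in advance, as they are in \cite{Ro,Ta}. We select them as time goes on.

\begin{prop}\label{escape}
Let $s$ have length $m\le n$. Let $\FF$ be a finite family located in $[m,n)$ whose thin members have band at least $j$. Suppose that on $[s]$ the step generators have load less than $1$ and the thin generators have load less than $2^j$. Then $\FF$ does not cover $[s]$. In particular, $\nu^j_{s,n}(\Omega)\ge1$.
\end{prop}

\begin{proof}
We treat all $n$ below a fixed bound, by downward induction on $j$. If $j$ exceeds the bound, there are no thin generators. We can then extend $s$ one coordinate at a time, because $\phi_l(\Omega_l)\ge1$.

Assume the result for $j+1$, and discard the generators that are nowhere active on $[s]$. The remaining thin generators have weight less than $2^j$, hence positive depth. Call those of band $j$ {\em heavy} and the others {\em light}. Put $h=2^{d_j}$. A heavy generator has $2^j/h\le w<2^j$. So fewer than $h$ of them are active at any point of $[s]$, and each has $\theta>1/h$.

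The {\em quota} of a light generator of band $j'$ and depth $i$ is $k=Q_{j'}^i$. Its blocks have size at least $Q_jk$. If its blocks inside an interval have size at least $k$, its {\em reduction to that interval} uses the shortest initial segment of those blocks of size $k$.

A state $t$ {\em eliminates} a generator if $[t]$ misses its body. An extension from length $a$ to a state $t'$ of length $b$ is {\em safe} if, for each $c\in[a,b]$, the state $t'\re c$ eliminates
\begin{itemize}
\item all step generators located in $[a,c)$, and
\item all light generators whose blocks inside $[a,c)$ have size at least twice their quota.
\end{itemize}
Initial segments of safe extensions are safe. In the two claims below, $t\supseteq s$ has length $a\le b\le n$.

\begin{cla}\label{wait}
There is a safe extension of $t$ to length $b$ which also eliminates every light generator whose blocks inside $[a,b)$ have size at least its quota.
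\end{cla}

\begin{proof}
Apply the induction hypothesis to the step generators in $[a,b)$ together with the reductions to $[a,b)$ of these light generators. The reductions have load less than $2^{j+1}$. If the blocks of a light generator inside $[a,c)$ already have size at least its quota, then its reduction ends by time $c$. This gives safety.
\end{proof}

\begin{cla}\label{attempt}
Suppose $H\in\B_b$ and $\nu^{j+1}_{t,b}(H)\ge1/h$. There is a state $t'$ of length $b$, reached from $t$ by at most two safe extensions, for which one of the following holds:
\begin{enumerate}
\item[(a)] $t'\in H$;
\item[(b)] $t'$ eliminates step and light generators of total weight at least $1/(2h)$ which are active on $[t']$ and were not eliminated by $t$.
\end{enumerate}
\end{cla}

\begin{proof}
Among the generators not eliminated by $t$, take the step generators in $[a,b)$ and the light generators whose blocks inside $[a,b)$ have size at least twice their quota. Replace the latter by their reductions to $[a,b)$. List the resulting generators as $g_0,g_1,\dots$ in order of their starts.

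Let $\lambda_i(x)$ be the load of $g_0,\dots,g_i$ at $x$. It depends only on coordinates below the start of $g_i$, so we may intersect the activation set of $g_i$ with $\{\lambda_i<1/h\}$. The modified family has load less than $1/h$. Hence it leaves some $x\in H\cap[t]$ uncovered.

If $\lambda_i(x)<1/h$ for all $i$, then $x\re b$ is a safe extension and (a) holds. Otherwise let $i$ be least with $\lambda_i(x)\ge1/h$, and let $c$ be the start of $g_i$. The point $x$ avoids every listed generator that ends by time $c$, so $x\re c$ is a safe extension. Continue it to length $b$ by Claim \ref{wait}.

The resulting state $t'$ eliminates every generator that we took at the outset. This is clear for step generators. For a light one, either its reduction ends by time $c$, or its remaining blocks inside $[a,b)$ all lie in $[c,b)$, and these have size at least its quota. Finally, those of $g_0,\dots,g_i$ that are active at $x$ are active on $[x\re c]$. Their original weights total at least $1/(2h)$, so (b) holds.
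\end{proof}

We now extend $s$ in rounds. Suppose a round begins at a state $t$ of length $a<n$. A heavy generator is {\em pending} if it starts at or before $a$ and is not eliminated by $t$; it is then active on $[t]$.

If none is pending, plan a safe extension to length $n$. Otherwise consider the blocks of pending generators that begin at or after $a$, and choose one, $[a',b)$, with $b$ least. Plan a safe extension to length $a'$, followed by the extension given by Claim \ref{attempt} for the corresponding hole. In either case follow the plan, but interrupt the round at the first time after $a$ at which an active heavy generator starts.

Fewer than $h$ rounds are interrupted. Fewer than $h$ uninterrupted rounds end in case (a), since each eliminates an active heavy generator. At most $2h(1+2^j)$ end in case (b), since different rounds account for different generators. An uninterrupted round with nothing pending is the last one. So there are at most $2^{j+3}h<Q_j$ rounds.

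An active heavy generator is pending from its start until it is eliminated. By the minimality of $b$, at most one of its blocks begins during any round. It has at least $Q_j$ blocks, so it always has a block still to begin while it is pending. Thus the process can always continue, and at time $n$ all heavy generators are eliminated.

The final state is reached by $\kappa\le3\cdot2^{j+3}h$ safe extensions, so it eliminates all step generators. Suppose a light generator with quota $k$ survives. Its blocks inside each of the $\kappa$ intervals have size less than $2k$, and each boundary cuts at most one block. Its blocks therefore have size at most $2\kappa k<h^2k=Q_jk$, a contradiction.
\end{proof}

\begin{lemma}\label{cut}
Let $|s|\le m\le n$, $0<\gamma\le1$ and $n-m\le1/\gamma$. Suppose $\FF$ witnesses $\nu_s(E)<\gamma$. There is $W\in\B_m$ with $\nu^0_{s,m}(W)<2\gamma$ such that $\nu_t(E)<2\gamma$ for every $t\supseteq s$ of length $n$ which lies neither in $W$ nor in the body of a step generator of $\FF$ located in $[m,n)$.

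In particular, if $E\in\B_n$ and $\nu_s(E)<\gamma\le1/2$, then $\nu^0_{s,n}(E)<2\gamma$.
\end{lemma}

\begin{proof}
Consider a thin member of $\FF$ that is active somewhere on $[s]$. It has $2^{-i}<\gamma$, so $i\ge1$ and $k=Q_j^i>1/\gamma$. Its blocks have size at least $4k$. At most $\max(1,n-m)\le k$ of them are contained in neither $[0,m)$ nor $[n,\infty)$. Hence it has a reduction located in one of these two intervals.

Make these replacements, and let $W$ be the union of the bodies located in $[0,m)$. For $t$ as in the statement, the generators located in $[n,\infty)$ cover $E\cap[t]$. For the last assertion take $m=n$. Since $\nu_t(\Omega)\ge1$, we get $E\cap[s]\subseteq W$.
\end{proof}

\begin{prop}\label{cylinders}
Let $s$ have length $m$, and let $\dom(u)$ consist of free times in $[m,n)$.
\begin{enumerate}
\item[(1)] If $\|\dom(u)\|<Q_j/2$ and $\dom(u)$ misses $I_i$ for every even $i\ge j$, then $\nu^j_{s,n}(N_u)\ge\min(1,2^{j-1})$.
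\item[(2)] If $j$ is even, $s\in e_{j+1}$, $\dom(u)\subseteq I_j$ and $\|\dom(u)\|\le R_{j+1}$, then $\nu^{j+1}_{s,n}(N_u)\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
In (2) no generator of band $j+1$ is active on $[s]$, so (2) follows from (1) for $j+2$. We prove (1) for all systems at once, by induction on $n-m$.

Regard $N_u$ as a system, with $\Omega_l$ replaced by $\{u(l)\}$ for $l\in\dom(u)$ and with the switches restricted. Let $\FF$ be located in $[m,n)$, with bands at least $j$ and load less than $\min(1,2^{j-1})$ on $[s]$. Discard its members that are nowhere active on $[s]$. We turn the others into generators of the new system.

A step generator restricts to one of no greater weight. A special generator has even band $i\ge j$, so its holes involve only coordinates outside $\dom(u)$. By the induction hypothesis (2), applied in the new system, they still satisfy (\ref{hole}). Thus it restricts to a special generator of the same weight.

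For an ordinary generator, let $a_0<\dots<a_r$ be the left endpoints of the blocks that meet $\dom(u)$. Each $[a_l,a_{l+1})$ meets $\dom(u)$, so admissibility gives
\[
\|\{a_0,\dots,a_r\}\|\le1+\|\dom(u)\|\le Q_j/2 .
\]
Deleting these blocks therefore leaves a reduction. By Lemma \ref{basic}(1), its holes satisfy (\ref{hole}) in the new system.

The new step load is less than $1$ and the new thin load is less than $2^j$. Proposition \ref{escape} gives an uncovered point of $N_u\cap[s]$.
\end{proof}

\section{Exhaustivity and ranks}

\begin{prop}\label{exhaustive}
The submeasure $\nu$ is exhaustive. If the norm is cardinality, then $\rk(\nu)\le\omega^\omega$.
\end{prop}

\begin{proof}
Fix $0<\theta\le1/4$ and an even $j$ with $2^{j-d_j}\le\theta^2$. We process disjoint clopen sets of submeasure at least $5\theta$, one at a time, and maintain the following data:
\begin{itemize}
\item times $j<n_0<\dots<n_r$, where $r$ is least with $\|\{n_0,\dots,n_{r-1}\}\|=R_j$;
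\item for $l<r$, a set $U_l\in\B_{n_l}$ and a union $D_l\in\B_{n_{l+1}}$ of sets already processed, with $\nu_t(D_l)\ge\theta$ for all $t\in U_l$ of length $n_l$.
\end{itemize}
Initially the times are consecutive and all these sets are empty. The holes $D_l\cup(\Omega\setminus U_l)$ in the blocks $[n_l,n_{l+1})$ define an ordinary generator of band $j$ and depth $d_j$. Hence $X=\bigcap_l(U_l\setminus D_l)$ has $\nu(X)\le\theta$.

Let $E$ be the next set, with $E\in\B_n$ and $n>n_r$. Let $V_l\in\B_{n_l}$ consist of the states $t$ with $\nu^0_{t,n}(E)\ge2\theta$. By Lemma \ref{cut}, $\nu_t(E)\ge\theta$ on $V_l$. Since $E$ misses every $D_l$,
\[
E\subseteq X\cup\Big(E\setminus\bigcap_lV_l\Big)\cup\bigcup_l(V_l\setminus U_l).
\]
Apply Lemma \ref{basic}(2) on each of the disjoint sets $(\bigcap_{i<l}V_i)\setminus V_l$. This shows that the middle term has submeasure at most $2\theta$. So $\nu(V_l\setminus U_l)>2^{-l-1}\theta$ for some $l$, and then $P(V_l\setminus U_l)>p_l:=p(n_l,2^{-l-1}\theta)$.

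We update the data at this index $l$. Replace $U_l$ by $U_l\cup V_l$, $D_l$ by $D_l\cup E$, and $n_{l+1}$ by $n$. Follow $n$ by as many consecutive times as are needed, with empty sets attached. The integer $c_l=\lfloor P(\Omega\setminus U_l)/p_l\rfloor$ decreases, while $c_0,\dots,c_{l-1}$ and $n_0,\dots,n_l$ do not change.

Suppose the process never stops. By induction on $l$, each index is updated only finitely often. So every $n_l$ is eventually defined and constant, and the limit sequence has all its initial segments of norm less than $R_j$. This contradicts admissibility.

If the norm is cardinality, then always $r=R_j$, and $(c_0,\dots,c_{r-1})$ decreases lexicographically. Thus $\rk_{5\theta}(\nu)\le\omega^{R_j}$.
\end{proof}

\begin{prop}\label{high}
Suppose $I_1$ is infinite and $|\Omega_n|\to\infty$ along $I_1$. Then no nonzero principal ideal of $\M(\nu)$ is a measure algebra, and each has rank at least the height of the norm.
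\end{prop}

\begin{proof}
Let $b\ne0$ and $\delta=\min(1,\nu(b))/100$. Choose $c\in\B_m$ with $\nu(b\triangle c)<\delta$, where $m$ is so large that $|\Omega_n|\ge2$ for $n\in I_1\setminus m$.

Let $\dom(u)\subseteq I_1\setminus m$ have norm at most $1$. If $\nu(c\cap N_u)<10\delta$, then Lemma \ref{cut} gives a state $t\in c$ of length $m$ with $\nu_t(N_u)<20\delta$. This contradicts Proposition \ref{cylinders}(1). Hence $\nu(b\wedge N_u)\ge9\delta$.

Taking $\dom(u)$ to be a singleton shows that $\nu$ is not uniformly exhaustive below $b$. Next, label two points of each $\Omega_n$, $n\in I_1\setminus m$, by $0$ and $1$. If $n_0<\dots<n_k$ lie in $I_1\setminus m$ and form a set of norm $1$, the elements
\[
b\wedge\{x:x_{n_0}=\dots=x_{n_{l-1}}=1,\ x_{n_l}=0\},\qquad l\le k,
\]
are disjoint and have submeasure at least $9\delta$. The increasing enumeration of $I_1\setminus m$ preserves the property of having norm at most $1$. So the tree defining the height embeds in the tree defining the $9\delta$-rank below $b$.
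\end{proof}

\begin{lemma}\label{productrank}
For atomless Maharam algebras $\M$ and $\mathcal N$, the rank of $\M\times\mathcal N$ is the larger of their ranks.
\end{lemma}

\begin{proof}
In a Maharam algebra with submeasure $\mu$, let $r_\epsilon(a)$ be the $\epsilon$-rank below $a$, and let $\oplus$ denote natural sum. The definition of rank gives:
\begin{enumerate}
\item[(i)] $r_\epsilon(a_1\vee\dots\vee a_k)\le r_{\epsilon/k}(a_1)\oplus\dots\oplus r_{\epsilon/k}(a_k)$;
\item[(ii)] $r_\epsilon(a\vee b)\ge r_\epsilon(a)+r_\epsilon(b)$ for disjoint $a,b$;
\item[(iii)] $r_{\epsilon/2}(a\setminus b)\ge r_\epsilon(a)$ if $\mu(b)\le\epsilon/2$.
\end{enumerate}
Fix $\xi$, and call $a$ rich if $r_\epsilon(a)\ge\omega^\xi$ for some $\epsilon$. In an atomless algebra, split such an $a$ into finitely many pieces of submeasure at most $\epsilon/2$. One piece is rich by (i), and its complement in $a$ is rich by (iii). Repeating this and using (ii), we see that an algebra with a rich element has rank at least $\omega^{\xi+1}$.

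Now, given a small $\epsilon$, let $\omega^\xi$ be the largest power of $\omega$ not exceeding the maximum of the $\epsilon/2$-ranks of $\M$ and $\mathcal N$. By (i), the $\epsilon$-rank of the product is less than $\omega^{\xi+1}$. As just shown, this is at most the rank of one factor. The reverse inequality is clear.
\end{proof}

\section{The algebra of a tree}

We attach a system to each infinite tree $S$ on $2\times\N$. Every time $n$ that is not a positive square is free, with
\[
\Omega_n=\{0,\dots,(n^2+1)^n-1\}
\]
and the uniform measure. Distribute the intervals between consecutive positive squares among the sets $I_j$, so that each $I_j$ receives infinitely many.

Let $m$ be a positive square, and suppose the earlier coordinates have been defined. Put $K=m^2$, choose an integer $L\ge2mK/p(m,1/m)$, and put
\[
\eta=(K+1)^{-K(K+1)-1}\,2^{-L(K+1)(K^2+K+1)}.
\]
A point of $\Omega_m$ consists of
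\begin{itemize}
\item for each $\tau\in2^{<\omega}$, a $0$--$1$ matrix $q_{m,\tau}$ with rows $0,\dots,K$ and $L$ columns;
\item for each node $v\in S$, a row number $y_{m,v}\in\{0,\dots,K\}$.
\end{itemize}
Under $P_m$, all entries and row numbers are independent and uniform.

A {\em demand} is a pair $(v,g)$, where $v\in S$ and $g$ is a column. It is satisfied if $q_{m,\tau}(y_{m,v},g)=1$, where $\tau$ is the tag of $v$. For a finite set $D$ of demands, let $B_D$ be the set on which all of them are satisfied. Then $P_m(B_D)\ge2^{-|D|}$. A {\em link} is a set of at most $m$ demands whose nodes form a chain. Let $\ell(D)$ be the least number of links covering $D$, and define
\[
\phi_m(G)=\inf_D\Big(\frac{\ell(D)}m+\frac{P_m(G\cap B_D)}\eta\Big).
\]
Taking unions of sets of demands shows that $\phi_m$ is a submeasure. Taking $D=\emptyset$ gives $\phi_m\le P_m/\eta$. If $\ell(D)<m$, then $|D|\le K$ and $P_m(B_D)\ge\eta$; hence $\phi_m(\Omega_m)\ge1$. We can choose $L$, $\eta$ and $C_m=1/\eta$ independently of $S$.

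A clopen set is {\em visible} if it depends only on the matrices and the free coordinates. We identify the visible sets belonging to different trees. Choose the switches $e_j\in\B_j$, for odd $j$, to run through the visible sets, each occurring infinitely often.

Write $\nu_S$ for the submeasure of this system, and $\M_S=\M(\nu_S)$. It is a nontrivial separable Maharam algebra by Propositions \ref{escape} and \ref{exhaustive}. It is atomless, because $P_1$ is atomless and $\phi_1\le C_1P_1$.

\begin{prop}\label{iso}
If $S\le T\le S$, then $\M_S\cong\M_T$.
\end{prop}

\begin{proof}
At each positive square, rename the variables $y_{m,v}$ by the bijection $\pi$ of Lemma \ref{CB}. This preserves $P_m$ and the visible sets, sends $B_D$ to $B_{\pi D}$, and changes $\ell(D)$ by a factor of at most $2$. By Lemma \ref{basic}(4), it extends to an isomorphism of the completions.
\end{proof}

For a node $v$ with tag $\tau$, the single demand $(v,g)$ forces the entry of $q_{m,\tau}$ in row $y_{m,v}$ and column $g$ to be $1$. The next lemma shows that any other way of choosing a row with such a property must rely on a bounded set of nodes with tag $\tau$.

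Let $Z:\Omega_m\to\{0,\dots,K\}$ be Borel. We say that $D$ {\em secures} the column $g$ for $(Z,\tau)$ if $|D|\le K$ and
\[
P_m\big(B_D\cap\{q_{m,\tau}(Z,g)=0\}\big)<\eta .
\]

\begin{lemma}\label{decode}
There are a set $\Gamma$ of at most $K$ columns and a set $V$ of at most $K^2$ nodes with tag $\tau$ such that every $D$ securing a column outside $\Gamma$ for $(Z,\tau)$ involves a node of $V$. If $Z$ depends in a Borel way on a parameter, so do $\Gamma$ and $V$.
\end{lemma}

\begin{proof}
For as long as possible, choose distinct columns $g_0,g_1,\dots$ and sets $D_i$ securing $g_i$, so that no node with tag $\tau$ occurs in two of the $D_i$. Always take the first available pair in a fixed enumeration; this makes the choices Borel. If at most $K$ choices are possible, let $\Gamma$ and $V$ consist of the columns $g_i$ and the nodes with tag $\tau$ that were used.

Suppose instead that $D_0,\dots,D_K$ have been chosen. Let $Y$ be the following event.
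\begin{itemize}
\item If $v$ has tag $\tau$ and occurs in $D_i$, then $y_{m,v}=i$.
\item Row $i$ of $q_{m,\tau}$ has ones exactly in the columns demanded by the nodes of $D_i$ with tag $\tau$.
\item For every other tag occurring in some $D_i$, the matrix consists of ones.
\end{itemize}
This prescribes at most $K(K+1)$ row numbers and $K^2+K+1$ matrices, so $P_m(Y)\ge(K+1)\eta$. On $Y$ all the demands are satisfied. Also, each row of $q_{m,\tau}$ has at most $K$ ones, so $q_{m,\tau}(Z,g_i)=0$ for some $i\le K$. Hence $P_m(Y)<(K+1)\eta$, a contradiction.
\end{proof}

\section{Recovering the branches}

Throughout this section $S$ and $T$ are infinite trees, $b\in\M_T$ is nonzero, and $\Theta$ is a complete homomorphism from $\M_S$ to the principal ideal below $b$, with $\Theta(1)=b$. We write $\nu=\nu_S$ and $\mu=\nu_T$, with the corresponding notation for the conditional submeasures. By absolute continuity, $\mu(\Theta a)\to0$ as $\nu(a)\to0$. We use brackets to denote the set on which a condition holds.

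The switches were introduced for the sake of the following lemma.

\begin{lemma}\label{visible}
For every visible set $e$ we have $\Theta(e)=e\wedge b$.
\end{lemma}

\begin{proof}
It suffices to prove $\Theta(e)\le e$, since this also applies to the complement of $e$. Fix an odd $j$ with $e_j=e$. We first construct a nonempty partial function $u$, with domain as far to the right as we please, such that
\begin{equation}\label{thread}
\dom(u)\subseteq I_{j-1},\qquad\|\dom(u)\|\le R_j,\qquad\mu(\Theta(N_u)\setminus e)\le2^{j+2-d_j}.
\end{equation}

Put $a_0=j+1$ and $\epsilon_l=2^{-d_j-l}$. Given $a_l$, choose $n_l\in I_{j-1}$, larger than $a_l$ and than the times already chosen, with $1/|\Omega_{n_l}|\le p(a_l,\epsilon_l)$. By density of the clopen sets, there is a continuous function $Z$ on the space of $T$, with values in $\Omega_{n_l}$, such that
\[
\mu(\Theta[x_{n_l}=g]\setminus[Z=g])\le\epsilon_l\quad\text{for all }g.
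\]
Choose $a_{l+1}>a_l$ so that $Z$ depends only on coordinates below $a_{l+1}$.

Let $W_g$ be the clopen set of states $t$ of length $a_l$ with $\mu^{j+1}_{t,a_{l+1}}([Z\ne g])<1/2$. These sets are disjoint by Proposition \ref{escape}. So for some $g$ we have $P(W_g)\le1/|\Omega_{n_l}|$, and hence $\mu(W_g)\le\epsilon_l$. Put $u(n_l)=g$ and $H_l=[Z\ne g]\cup W_g$. Then $H_l$ satisfies (\ref{hole}) with $\theta=1/2$, and $\mu(\Theta[x_{n_l}=g]\wedge H_l)\le2\epsilon_l$.

Stop when $\|\{a_0,\dots,a_l\}\|=R_j$. Since $a_i\le n_i$, we have $\|\dom(u)\|\le R_j$. The blocks $[a_l,a_{l+1})$ and holes $H_l$ define an ordinary generator for $T$ of band $j$ and depth $d_j$, activated on the complement of $e$. Its weight is $2^{j+1-d_j}$. Adding $\sum_l2\epsilon_l\le2^{2-d_j}$ gives (\ref{thread}).

Now choose $R_{j-1}$ such functions $u_i$, with successive domains above $j$. By Proposition \ref{cylinders}(2), the sets $N_{u_i}$ are the holes of a special generator for $S$ of band $j-1$ and depth $d_{j-1}$, with $A=e$ and $\theta=1$. Its body $X_j=e\setminus\bigcup_iN_{u_i}$ has $\nu(X_j)\le2^{j-1-d_{j-1}}$. Therefore
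\[
\mu(\Theta(e)\setminus e)\le\mu(\Theta X_j)+R_{j-1}2^{j+2-d_j}.
\]
The right side tends to $0$ along the odd $j$ with $e_j=e$.
\end{proof}

\begin{lemma}\label{branch}
Let $\beta\in2^\N$, let $J\subseteq\N$ be infinite, and let $\gamma>0$. For $n\in J$, let $V_n$ be a random set of nodes of $T$ with tag $\beta\re n$, the sizes of these sets being uniformly bounded. Suppose that, for all $n<n'$ in $J$, with probability at least $\gamma$ some node of $V_{n'}$ extends a node of $V_n$. Then $\beta\in\proj(T)$.
\end{lemma}

\begin{proof}
Choose a finite set $\bar V_n$ of nodes with tag $\beta\re n$ that contains $V_n$ with probability at least $1-\gamma/2$. Let $A_n$ be the set of nodes extending a member of $\bar V_n$. The measures $\lambda_{n'}(A)=\mathbb E|V_{n'}\cap A|$ on $T$ are uniformly bounded, and $\lambda_{n'}(A_n)\ge\gamma/2$ for $n<n'$ in $J$.

Their limit along a nonprincipal ultrafilter on $J$ is a finite, finitely additive measure giving every $A_n$ mass at least $\gamma/2$. Regard it as a Radon measure on the Stone space of $\mathcal P(T)$. Then some point of that space, that is, some ultrafilter on $T$, contains infinitely many $A_n$. For each such $n$, it contains the set of extensions of one node of $\bar V_n$. These nodes are pairwise comparable, so they determine the required branch.
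\end{proof}

\begin{prop}\label{recover}
We have $\proj(S)\subseteq\proj(T)$.
\end{prop}

\begin{proof}
Let $(v_n)_n$ be a branch of $S$ with tags $\beta\re n$. We shall move the variables $y_{m,v_n}$ by $\Theta$, remove their dependence on times after $m$, and apply Lemma \ref{decode}.

Put $\delta=\min(1,\mu(b))/100$, and choose a clopen $c$ with $\mu(b\triangle c)<\delta$. Choose an even $j$ with $e_{j+1}=\Omega$ such that $\nu(a)\le2^{j-d_j}$ implies $\mu(\Theta a)<\delta$. Put
\[
M=R_j,\qquad\delta'=\min(\delta,1/(4M)).
\]
Choose a square $m>\max(j,1/\delta)$ such that $c\in\B_m$, the times $m+1,\dots,m+M$ belong to $I_j$, and $\nu(a)\le1/m$ implies $\mu(\Theta a)<\delta'/4$. Let $K$ and $L$ be the parameters of time $m$, and put $p=p(m,1/m)$.

Choose a clopen $b'$ with $\mu(b\triangle b')<\delta'/4$. For each $n$, choose a continuous function $Z_n$ on the space of $T$, with values in $\{0,\dots,K\}$, such that
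\[
\mu\Big(\bigvee_z\big(\Theta[y_{m,v_n}=z]\setminus[Z_n=z]\big)\Big)<\frac{\delta'}{4m}.
\]

Let $t$ be a state for $T$ of length $m+1$. Call $z$ {\em likely for $n$ at $t$} if $t$ has an extension $t'$ of length $m+M+1$ with
\[
\mu_{t'}(b'\cap[Z_n=z])\ge\frac1{2M}.
\]
Let $\hat Z_n(t)$ be the least likely value, or $0$ if there is none. This is a Borel function by Lemma \ref{basic}(1).

\begin{cla}\label{secured}
Let $F\subseteq\N$ have $m$ elements, and let $g$ be a column. There is a set of states $s$ of length $m$, of measure greater than $p$, for each of which a single $D$ with $\ell(D)<m$ secures $g$ for all the pairs $(\hat Z_n(s,\cdot),\beta\re n)$, $n\in F$.
\end{cla}

\begin{proof}
Let $Y_F$ and $Z_F$ be the integers whose digits in base $K+1$ are $(y_{m,v_n})_{n\in F}$ and $(Z_n)_{n\in F}$, respectively. They belong to $\Omega_{m+l}$ for $1\le l\le M$.

For each $z$, there is a special generator for $S$ of band $j$ and depth $d_j$, with activation set $[Y_F=z]$, holes $[x_{m+l}=z]$ and $\theta=1$. These activation sets are disjoint, so
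\[
\nu\big([Y_F\notin\{x_{m+1},\dots,x_{m+M}\}]\big)\le2^{j-d_j}.
\]
Also, $\{(v_n,g):n\in F\}$ is a link, so
\[
\nu\Big(\bigcup_{n\in F}[q_{m,\beta\restriction n}(y_{m,v_n},g)=0]\Big)\le\frac1m .
\]
Apply $\Theta$, Lemma \ref{visible} and our approximations. We find that the sets
\begin{align*}
E_1&=c\setminus\big(b'\cap[Z_F\in\{x_{m+1},\dots,x_{m+M}\}]\big),\\
E_2&=b'\cap\bigcup_{n\in F}[q_{m,\beta\restriction n}(Z_n,g)=0]
\end{align*}
satisfy $\mu(E_1)<3\delta$ and $\mu(E_2)<\delta'$.

Apply Lemma \ref{cut} to $E_1$ and the interval $[m,m+1)$. It gives $W_1\in\B_m$ with $\mu(W_1)<6\delta$. For each $s\notin W_1$, it also gives a set $G_1\subseteq\Omega_m$, coming from the active step generators, such that $\phi_m(G_1)<3\delta$ and $\mu_{sy}(E_1)<6\delta$ for $y\notin G_1$.

Fix such $s$ and $y$, with $s\in c$. A second application of Lemma \ref{cut}, together with Proposition \ref{escape}, gives $t'\supseteq sy$ of length $m+M+1$ with $\mu_{t'}(E_1)<12\delta<1/2$. Since $\mu_{t'}(\Omega)\ge1$, one of the values $z=t'_{m+l}$ satisfies $\mu_{t'}(b'\cap[Z_F=z])\ge1/(2M)$. Hence every $n\in F$ has a likely value at $sy$.

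Next apply Lemma \ref{cut} to $E_2$ and the interval $[m,m+M+1)$; this is allowed because $M+1\le1/\delta'$. A step generator of weight less than $1$ at a free time has empty body. So we obtain $W_2\in\B_m$ with $\mu(W_2)<2\delta'$ and, for each $s\notin W_2$, a set $G_2\subseteq\Omega_m$ with $\phi_m(G_2)<\delta'$ and the following property. If $y\notin G_2$, then
\[
\mu_{t'}(E_2)<2\delta'\le\frac1{2M}
\]
for {\em every} $t'\supseteq sy$ of length $m+M+1$. Consequently, if $n\in F$ and $z$ is likely for $n$ at $sy$, then $q_{m,\beta\restriction n}(z,g)=1$ at $y$.

Now let $s\in c\setminus(W_1\cup W_2)$. Outside $G_1\cup G_2$ we have $q_{m,\beta\restriction n}(\hat Z_n(s,\cdot),g)=1$ for all $n\in F$. Since $\phi_m(G_1\cup G_2)<1$, the definition of $\phi_m$ provides the required $D$. Finally,
\[
\mu(c\setminus(W_1\cup W_2))\ge91\delta>1/m,
\]
so this set has measure greater than $p$.
\end{proof}

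Let $\Gamma_n(s)$ and $V_n(s)$ be given by Lemma \ref{decode} for $(\hat Z_n(s,\cdot),\beta\re n)$. Fix $F$ of size $m$. By averaging, some column $g$ belongs to $\bigcup_{n\in F}\Gamma_n(s)$ with probability at most $mK/L\le p/2$. By Claim \ref{secured}, with probability at least $p/2$ there is a set $D$ with $\ell(D)<m$ that involves a node of $V_n(s)$ for each of the $m$ indices $n\in F$. Two of these nodes occur in the same link, so they are comparable.

Thus every set of $m$ integers contains a pair $n<n'$ such that, with probability at least $p/m^2$, a node of $V_{n'}(s)$ extends a node of $V_n(s)$. By Ramsey's theorem, there is an infinite $J$ all of whose pairs have this property. Lemma \ref{branch} gives $\beta\in\proj(T)$.
\end{proof}

\section{The complexity of isomorphism}

\begin{teo}\label{main}
Let $\sim$ be an analytic equivalence relation on $2^\N$, and let $\alpha<\omega_1$. There is a Borel map $x\mapsto\nu^x$ into the exhaustive submeasures on the countable atomless Boolean algebra such that the algebras $\M^x=\M(\nu^x)$ are nontrivial and atomless, and:
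\begin{enumerate}
\item[(1)] every nonzero principal ideal of $\M^x$ has rank at least $\alpha$;
\item[(2)] if $x\sim y$, then $\M^x\cong\M^y$;
\item[(3)] if $x\not\sim y$, then there is no complete unital homomorphism from $\M^x$ to a nonzero principal ideal of $\M^y$.
\end{enumerate}
For $\alpha=\omega^\omega$, we can arrange that all the ranks in $(1)$ equal $\omega^\omega$.
\end{teo}

\begin{proof}
Take an admissible norm of height at least $\alpha$ and the trees $S^x$ of Theorem \ref{normal}, and put $\nu^x=\nu_{S^x}$. Then (1) follows from Proposition \ref{high}, and (2) from Proposition \ref{iso}. If $x\not\sim y$, then $x\in\proj(S^x)\setminus\proj(S^y)$, so (3) follows from Proposition \ref{recover}. For the last assertion use the cardinality norm. The ranks are then at most $\omega^\omega$ by Proposition \ref{exhaustive}, and at least $\omega^\omega$ by Proposition \ref{high} and Theorem \ref{known}(1).

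It remains to check that the map is Borel. List the nodes of $S^x$ in the order of a fixed enumeration of all nodes. This identifies the underlying spaces with one Cantor space. Each $\phi_m(G)$ is an infimum of countably many Borel functions of $x$. In the definition of $\nu^j_{s,n}$ it suffices to use rational $\theta$. By Lemma \ref{basic}(1), it also suffices to check (\ref{hole}) on a countable dense set of states. Induction on the length of the interval now shows that $\nu^j_{s,n}(E)$ is Borel in $x$, and hence so is $\nu^x(E)$.
\end{proof}

By (3), the same map reduces $\sim$ to every equivalence relation lying between isomorphism and mutual complete embeddability. It also shows that for $x\not\sim y$ the two algebras have no isomorphic nonzero principal ideals. We use this last fact to prescribe the rank exactly.

\begin{teo}\label{everyrank}
Let $\rho$ be the rank of a nontrivial separable atomless Maharam algebra. If $\rho=\omega$, there is exactly one such algebra of rank $\rho$, up to isomorphism. Otherwise isomorphism on $\mathscr E_\rho$ is a complete analytic equivalence relation.
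\end{teo}

\begin{proof}
If $\rho<\omega^\omega$, then Theorem \ref{known}(1) and the uniqueness of the separable atomless measure algebra give the first alternative. Suppose $\rho\ge\omega^\omega$, and fix a separable atomless Maharam algebra $\mathcal N$ of rank $\rho$.

Let $\sim$ be an analytic equivalence relation, without loss of generality on $2^\N$. Declare $(x,z)$ and $(y,z')$ equivalent if $x\sim y$ and $z=z'$, where $z,z'\in2^\N$. Theorem \ref{main} gives algebras $\M^{x,z}$ of rank $\omega^\omega$ for this relation.

Call $z$ bad if, for some $x$, a nonzero principal ideal of $\M^{x,z}$ is isomorphic to the ideal of $\mathcal N$ below some element $c_z$. By Theorem \ref{main}(3), the elements $c_z$ for distinct bad $z$ are disjoint. Since $\mathcal N$ satisfies the countable chain condition, we can fix a $z$ that is not bad.

The algebra $\M^{x,z}\times\mathcal N$ is separable and atomless, and it has rank $\rho$ by Lemma \ref{productrank}. Adding the submeasures of the two factors gives a code for it that is Borel in $x$. If $x\sim y$, the corresponding products are isomorphic. Conversely, since $z$ is not bad, any isomorphism
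\[
\M^{x,z}\times\mathcal N\longrightarrow\M^{y,z}\times\mathcal N
\]
maps the first factor onto a principal ideal of the first factor. By Theorem \ref{main}(3), $x\sim y$.
\end{proof}

\end{document}
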